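# A short proof of the Flores–Kleban Frobenius expansion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores and Kleban proved that solutions of the null-state equations of multiple SLE have convergent Frobenius expansions when two points collide, with a logarithm only when $8/\kappa$ is odd. Their proof rests on a classification of all solutions by contour integrals. We derive the theorem directly from one linear ODE in the distance between the two points. A final section uses the same ODE to reprove the classification.

## 1. Statement and background

Fix $\kappa\in(0,8)$ and $n=2N$, and put
$$a=\frac2\kappa,\qquad h=\frac{3a-1}2,\qquad p=1-3a=-2h,\qquad \delta=a-p=\frac8\kappa-1>0 .$$
On $\Omega=\{x_1<\dots<x_n\}$ consider the null-state equations and Ward identities
$$\partial_j^2F+2a\sum_{k\ne j}\Big(\frac{\partial_k}{x_k-x_j}-\frac h{(x_k-x_j)^2}\Big)F=0\qquad(1\le j\le n),\tag{1}$$
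$$\sum_k\big(x_k^m\partial_k+mh\,x_k^{m-1}\big)F=0\qquad(m=0,1,2).\tag{2}$$
Let $\mathcal S_N$ be the space of real classical solutions that obey a power-law bound
$$|F|\le C\prod_{j<k}\max\big(|x_j-x_k|,|x_j-x_k|^{-1}\big)^c,$$
and let $\mathcal S_0=\mathbb R$. The main theorem proved in [FK4] is its Theorem 2.

**Theorem A.** *Let $F\in\mathcal S_N$, $1\le i<n$ and $t=x_{i+1}-x_i$. There are analytic functions $A_m,B_m,C_m$ of $(x_j)_{j\ne i+1}$ such that, for small $t>0$ and locally uniformly in those variables,*
$$F=t^p\sum_{m\ge0}A_mt^m+t^a\sum_{m\ge0}B_mt^m+t^a\log t\sum_{m\ge0}C_mt^m .\tag{3}$$
*If $\delta\in\mathbb Z$, the first sum stops at $m=\delta-1$. Moreover:*

* **(a)** *All $C_m$ vanish unless $8/\kappa$ is an odd integer.*
* **(b)** *If $A_0=0$, all $A_m$ and $C_m$ vanish. If $A_0=B_0=0$, then $F=0$. If $\delta\notin\mathbb Z$ and $B_0=0$, all $B_m$ vanish.*
* **(c)** *We have $\partial_iA_0=0$ and $A_0\in\mathcal S_{N-1}$. If $\kappa\ne4$, then $A_1=0$.*
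* **(d)** *Let $8/\kappa$ be odd. Then $t^a\sum C_mt^m$ extends to an element of $\mathcal S_N$. If $N\ge2$ and $C_0=0$, then $A_0=0$.*

This differs from the printed statement in two small ways.

* The condition $N\ge2$ in (d) is omitted in [FK4], but it is necessary. The function $t^p\in\mathcal S_1$ has $A_0=1$ and $C_0=0$.
* The formulas in [FK4] delete $x_i$ rather than $x_{i+1}$ from the arguments of the coefficients. The symmetry $x_j\mapsto-x_{n+1-j}$ exchanges the two conventions.

### Earlier work

The proof in [FK4] starts from the basis theorem of [FK1, FK2, FK3], which it quotes as its Theorem 1. It then deforms the contours of the Coulomb gas integrals that span $\mathcal S_N$. Separate arguments are needed when these integrals become linearly dependent, when $8/\kappa$ is even, and when $8/\kappa$ is odd. Feng, Liu, Peltola and Wu [FLPW] also obtain Frobenius expansions for solutions given by Coulomb gas integrals.

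Recently Chen, Huang and Wu [CHW], building on [HW], rewrote (1) as a first-order system of Knizhnik–Zamolodchikov (KZ) type. They used it to compute $\dim\mathcal S_N$ by linear algebra, and they showed that the power-law bound is automatic. This shortens one input to the proof in [FK4]. I know of no earlier proof of Theorem A that avoids the classification of solutions and the analysis of contour integrals.

### What is new

Sections 2–4 prove Theorem A without a basis, a dimension count, contour integrals or limits in $\kappa$. Their only outside inputs are linear ODE theory and the analyticity of solutions of elliptic equations. The proof has two main points.

1. After half of the unknowns are multiplied by $t$, the KZ system becomes Fuchsian in $t^2$. This gives (3) and explains why only odd $8/\kappa$ produces a logarithm.
2. The fact that the logarithm does occur reduces to a two-term recursion for numbers.

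Section 5 deduces the basis theorem from Theorem A, reversing the original order of argument.

Several ideas are borrowed. The reduction of (1) to a KZ system is due to [CHW]. Our derivation uses Dunkl operators [Dun], in the manner of the Matsuo–Cherednik correspondence (see [FV]). Regular singular ODEs are a standard tool for operator product expansions [Hu], and reflection symmetry at a wall is familiar for KZ connections [SA]. The lowest orders of recursion (8) below appear in [FK1].

## 2. A first-order system

The sum of the equations (1) is elliptic with analytic coefficients, so every solution is real analytic.

Let $V$ be the space of vectors $(\phi_S)$ indexed by the subsets $S\subseteq\{1,\dots,n\}$. The transposition $s_{jk}$ acts on $V$ by permuting subsets. Define $(E_j\phi)_S=\phi_{S\cup\{j\}}$ if $j\notin S$, and $(E_j\phi)_S=0$ if $j\in S$.

**Lemma 1.** *If $F$ solves (1) on an open subset of $\Omega$, then $F=\Phi_\emptyset$ for a $V$-valued solution $\Phi$ of*
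$$\partial_j\Phi=\Big(E_j+a\sum_{k\ne j}\frac{2s_{jk}-1}{x_j-x_k}\Big)\Phi\qquad(1\le j\le n).\tag{4}$$
*Each $\Phi_S$ is obtained from $F$ by a differential operator whose coefficients are rational in $x$ and polynomial in $a$.*

*Proof.* Extend $F$ symmetrically to the permuted copies of its domain. Let $\sigma_{jk}$ exchange the variables $x_j$ and $x_k$, and set
$$\lambda_j=\sum_{k\ne j}\frac1{x_j-x_k},\qquad r_{jk}=\frac1{x_j-x_k}\,\sigma_{jk},\qquad T_j=\partial_j+a\lambda_j-2a\sum_{k\ne j}r_{jk}.$$

The Dunkl operators $T_j$ commute, as we now recall. Conjugation by $\prod_{j<k}|x_j-x_k|^a$ removes the terms $a\lambda_j$. The part of $[T_j,T_k]$ linear in $a$ is then $2a[\partial_j+\partial_k,r_{jk}]=0$. The quadratic part is a combination of expressions $r_{jk}r_{kl}+r_{kl}r_{lj}+r_{lj}r_{jk}$ with distinct indices. Each is a single 3-cycle multiplied by $\sum_{\rm cyclic}(x_j-x_k)^{-1}(x_j-x_l)^{-1}=0$.

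Since $F$ is symmetric, $T_jF=(\partial_j-a\lambda_j)F$ and $\sigma_{jk}T_jF=T_kF$. Hence
$$T_j^2F=(\partial_j+a\lambda_j)(\partial_j-a\lambda_j)F-2a\sum_{k\ne j}\frac{(\partial_k-a\lambda_k)F}{x_j-x_k}.$$
Put $P=\sum_{k\ne j}(x_j-x_k)^{-2}=-\partial_j\lambda_j$. Partial fractions give
$$2\sum_{k\ne j}\frac{\lambda_k}{x_j-x_k}=\lambda_j^2-3P.$$
So the zeroth-order coefficient in $T_j^2F$ is $a(1-3a)P=-2ahP$. Thus (1) says exactly that $T_j^2F=0$.

Define $\Phi_S=\big(\prod_{j\in S}T_j\big)F$. Then $T_j\Phi_S=(E_j\Phi)_S$ and $\sigma_{jk}\Phi_S=(s_{jk}\Phi)_S$, which is (4). Finally, (4) expresses $\Phi_{S\cup\{j\}}$ through components indexed by sets of size $|S|$. The last claim follows by induction. ∎

**Lemma 2.** *A germ of a solution of (1) at $x^0\in\Omega$ extends to $\Omega$. It also continues analytically along every path of distinct complex points. If it is real and satisfies (2), its extension lies in $\mathcal S_N$.*

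*Proof.* In a convex domain where the coefficients of (4) are analytic, solve (4) as a linear ODE along the segments leaving $x^0$. The result is analytic and agrees with $\Phi$ near $x^0$. By the identity theorem it satisfies the same equations as the germ. Apply this to $\Omega$, and to chains of complex balls.

Along a segment in $\Omega$ each $\log(x_k-x_j)$ is monotone. Since $\|E_j\|\le1$ and $\|2s_{jk}-1\|\le3$, Gronwall's inequality gives
$$\|\Phi(x)\|\le\|\Phi(x^0)\|\exp\Big(\sum_j|x_j-x_j^0|+3a\sum_{j<k}\Big|\log\frac{x_k-x_j}{x^0_k-x^0_j}\Big|\Big).$$
This is a power-law bound on the slice $x_1=0$, $x_n=1$. Translation invariance and homogeneity, both contained in (2), extend it to $\Omega$. ∎

## 3. Two colliding points

Use the coordinates $t=x_{i+1}-x_i$ and $z$, where $z$ consists of the midpoint $(x_i+x_{i+1})/2$ and the other $x_k$. The *wall* is the set where $t=0$ and no other points coincide.

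**Proposition 3.** *Near any real or complex point of the wall, every branch of a solution of (1) has the form*
$$F=t^pf(t^2,z)+t^ag(t^2,z)+t^a\log t\;c(t^2,z)\tag{5}$$
*with $f,g,c$ holomorphic. Moreover $c=0$ unless $8/\kappa$ is odd.*

*Proof.* Let $s=s_{i,i+1}$. Since $\partial_t=\frac12(\partial_{i+1}-\partial_i)$, system (4) gives
$$\partial_t\Phi=\Big(\frac{a(2s-1)}t+M\Big)\Phi,$$
where
$$M=\frac{E_{i+1}-E_i}2+\frac a2\sum_{k\ne i,i+1}\Big(\frac{2s_{i+1,k}-1}{x_{i+1}-x_k}-\frac{2s_{ik}-1}{x_i-x_k}\Big).$$
The matrix $M$ is holomorphic at the wall, and $sM(t)s=-M(-t)$. Split $V=V_+\oplus V_-$ into the eigenspaces of $s$. The diagonal blocks of $M$ are then odd in $t$, and its off-diagonal blocks are even. So $U=(\Phi_+,\,t\Phi_-)$ satisfies
$$t\partial_tU=KU,\qquad K=\begin{pmatrix}a+tM_{++}&M_{+-}\\ t^2M_{-+}&p+tM_{--}\end{pmatrix}=\sum_{l\ge0}K_l(z)\,t^{2l}.\tag{6}$$
Also $F=U_\emptyset$, because $s$ fixes the empty set.

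We apply Frobenius' method. As $a\ne p$, a change of basis holomorphic in $z$ makes $K_0=\operatorname{diag}(a,p)$. We seek a fundamental matrix
$$Y=\Big(\sum_{m\ge0}H_m(z)t^{2m}\Big)\,t^{K_0}\big(1+J(z)\log t\big),\qquad H_0=1,$$
where $J$ has only a $(+,-)$ block, and $J=0$ unless $\delta$ is an even integer. With $H_m=0$ for $m<0$, equation (6) becomes
$$(2m-\operatorname{ad}K_0)H_m=\sum_{l=1}^mK_lH_{m-l}-H_{m-\delta/2}\,J .$$

The operator on the left multiplies the blocks by $2m$ or $2m\pm\delta$. For $m\ge1$ it is invertible, except on the $(+,-)$ block when $2m=\delta$. At that step, choose $J$ to cancel this block on the right, and set this block of $H_m$ to zero.

The inverses used are uniformly bounded, and the $K_l$ grow at most geometrically. By induction so do the $H_m$, locally uniformly in $z$. Thus the series converges.

Finally, $U=Yb(z)$, where $b=Y^{-1}U$ is holomorphic, as we see by evaluating at a fixed small $t\ne0$. So every component of $U$ has the form (5). ∎

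## 4. Proof of Theorem A

**The expansion and (a).** Put $y=x_i$, so that the midpoint is $y+t/2$. Expand (5) in $t$ at fixed $y$. If $\delta\in\mathbb Z$, move the tail of the first series into the second. This gives (3) and (a). The coefficients of such an expansion are unique, so they are real and are defined along the whole real wall.

**The recursion.** In the coordinates $(y,t)$ we have $\partial_{i+1}=\partial_t$ and $\partial_i=\partial_y-\partial_t$. Multiplied by $t^2$, equation (1) with $j=i+1$ reads
$$(t\partial_t-p)(t\partial_t-a)F=\sum_{l\ge1}t^lD_lF,$$
where
$$D_1=2a\,\partial_y,\qquad D_l=2a\sum_{k\ne i,i+1}\Big(\frac{(l-1)h}{(x_k-y)^l}-\frac{\partial_k}{(x_k-y)^{l-1}}\Big)\quad(l\ge2).\tag{7}$$
If $\delta\in\mathbb Z$, write $A_{\delta+m}$ for $B_m$. Put $C_m=0$ unless $m$ is a nonnegative integer. Comparing coefficients gives
$$m(m-\delta)A_m+(2m-\delta)C_{m-\delta}=\sum_{l=1}^mD_lA_{m-l},\tag{8}$$
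$$m(m+\delta)C_m=\sum_{l=1}^mD_lC_{m-l}.\tag{9}$$
Recursion (9) holds for the coefficients of any solution of the form $t^a\times$(power series). If $\delta\notin\mathbb Z$, it also holds for the $B_m$.

**Proof of (b).** For $\delta\notin\mathbb Z$, the recursions determine every $A_m$ linearly from $A_0$, and every $B_m$ linearly from $B_0$.

Let $\delta\in\mathbb Z$ and $A_0=0$. Then (8) gives $A_m=0$ for $m<\delta$, and its case $m=\delta$ gives $C_0=0$. By (9) all $C_m$ vanish. If also $B_0=A_\delta=0$, then (8) shows that all remaining coefficients vanish.

In both cases $A_0=B_0=0$ makes $F$ vanish on an open set, and hence everywhere.

**Proof of (c).** Equation (8) with $m=1$ is $(1-\delta)A_1=2a\,\partial_yA_0$. If $\delta=1$, that is $\kappa=4$, this gives $\partial_yA_0=0$. If $\delta\ne1$, the evenness in (5) gives $A_1=\frac12\partial_yA_0$. Since $2a-\frac12(1-\delta)=\delta\neq0$, we get $\partial_yA_0=A_1=0$.

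In (2), and in (1) with $j\ne i,i+1$, the colliding points enter only through an operator
$$\sum_{k=i,i+1}\big(\varphi(x_k)\partial_k+h\varphi'(x_k)\big),\qquad \varphi(x)=x^m\ \text{ or }\ \varphi(x)=(x-x_j)^{-1}.$$
It acts on the coefficient of $t^p$ as $\varphi(y)\partial_y+(p+2h)\varphi'(y)$, which annihilates $A_0$. So $A_0$ satisfies (1) and (2) in the other $n-2$ variables. By Lemma 2, $A_0\in\mathcal S_{N-1}$.

**Proof of (d).** Insert (3) into (1) and (2) and take the coefficient of $\log t$. This shows that $t^a\sum C_mt^m$ is a local solution. By Lemma 2 it extends to an element of $\mathcal S_N$.

Now let $N\ge2$. Choose a neighbour $x_k$ of the pair, so $k=i-1$ or $k=i+2$, and put $w=x_k-y$. We follow the highest pole of $A_m$ at $w=0$. The computation up to (11) is valid for every $\kappa$, provided that $m<\delta$ when $\delta\in\mathbb Z$.

Since $A_0$ does not depend on $y$, it is analytic across $w=0$. For $\psi$ analytic there, (7) gives
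$$D_l(w^{-j}\psi)=2a\big(j+(l-1)h\big)w^{-j-l}\psi+O(w^{1-j-l})\qquad(l\ge1).$$
By (8) and induction, $w^mA_m$ is analytic at $w=0$ and equals $\alpha_mA_0$ there, where $\alpha_0=1$ and
$$m(m-\delta)\alpha_m=2a\sum_{l=1}^m\big(m-l+(l-1)h\big)\alpha_{m-l}.\tag{10}$$

Put $\alpha(u)=\sum\alpha_mu^m$, $\theta=u\,d/du$ and $\xi=u/(1-u)$. Then (10) reads
$$\theta(\theta-\delta)\alpha=2a(\xi\theta+h\xi^2)\alpha .$$
Substitute $\alpha=(1-u)^a\gamma$, which replaces $\theta$ by $\theta-a\xi$. Since $u\xi'=\xi+\xi^2$, the terms in $\xi^2$ cancel, leaving
$$\theta(\theta-\delta)\gamma=\xi\big(4a\theta-a(\delta-1)\big)\gamma .$$
Multiply by $1-u$ and compare coefficients. This gives $\gamma_0=1$ and
$$m(m-\delta)\,\gamma_m=(m-1+2a)(m-2a)\,\gamma_{m-1}.\tag{11}$$

Suppose that $8/\kappa=4a$ is odd, $C_0=0$ and $A_0\ne0$. The left side of (8) then vanishes at $m=\delta$. Taking the coefficient of $w^{-\delta}$ shows that (10) holds at $m=\delta$ too, with any value of $\alpha_\delta$. Hence (11) holds for $1\le m\le\delta$.

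As $2a\notin\mathbb Z$, the factors $(m-1+2a)(m-2a)$ never vanish. The cases $m<\delta$ therefore give $\gamma_{\delta-1}\ne0$, while the case $m=\delta$ gives $\gamma_{\delta-1}=0$. This contradiction completes the proof of Theorem A. ∎

## 5. The basis theorem as a consequence

Nothing above depends on this section. Here we reprove Theorem 1 of [FK4], which is Theorem 8 of [FK3].

Write $\ell_iF=A_0\in\mathcal S_{N-1}$. A *link pattern* is a noncrossing pairing of $\{1,\dots,n\}$. There are $\mathrm{Cat}_N=\frac1{N+1}\binom{2N}N$ of them. For a link pattern $\rho$, define $L_\rho:\mathcal S_N\to\mathbb R$ by choosing an arc $\{i,i+1\}\in\rho$, applying $\ell_i$, deleting the arc, and repeating.

Let $\nu=-2\cos2\pi a$. The Coulomb gas function of a link pattern $\tau$ is
$$\begin{aligned}\mathcal F_\tau={}&\nu\, b^{N-1}\prod_{j<k<n}(x_k-x_j)^a\prod_{k<n}(x_n-x_k)^{p}\\&\times\oint\prod_{m=1}^{N-1}\Big[(x_n-u_m)^{6a-2}\prod_{k<n}(x_k-u_m)^{-2a}\Big]\prod_{m<m'}(u_m-u_{m'})^{4a}\,du,\end{aligned}$$
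where
$$b=\frac{\nu\,\Gamma(2-4a)}{4\sin^2(2\pi a)\,\Gamma(1-2a)^2}=\frac{\Gamma(2a)^2}{4\pi\,\Gamma(4a-1)\sin2\pi a}.$$
The $u_m$ run over disjoint Pochhammer contours along the arcs of $\tau$ that do not end at $n$. The overall phase is fixed in Step 4.

Each Pochhammer contour equals $1-e^{-4\pi\mathrm ia}$ times a chain made of an arc and two small circles. These factors cancel the poles of $b^{N-1}$, so $\mathcal F_\tau$ is jointly analytic in $x$ and $\kappa\in(0,8)$.

**Theorem B.**

1. *The functional $L_\rho$ does not depend on the order of the limits, and $v=(L_\rho)_\rho:\mathcal S_N\to\mathbb R^{\mathrm{Cat}_N}$ is an isomorphism. Thus $\dim\mathcal S_N=\mathrm{Cat}_N$, and the $L_\rho$ form a basis of $\mathcal S_N^*$.*
2. *The $\mathcal F_\tau$ form a basis of $\mathcal S_N$ if and only if $\kappa$ is not of the form $4q/q'$ with $q,q'$ coprime and $2\le q\le N+1$.*
3. *The space $\mathcal S_N$ has a basis of real Coulomb gas solutions in the sense of [FK3, Definition 1]. Specifically, it has a basis of limits, as $\kappa'\to\kappa$, of expressions $(\kappa'-\kappa)^{-m}\sum_\tau c_\tau(\kappa')\mathcal F_\tau(\kappa')$ with real polynomials $c_\tau$.*

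We use two published results, both also used in [FK3].

* **[Dub]** The integrals $\mathcal F_\tau$ satisfy (1) and (2).
* **[DGG]** Let $l(\rho,\tau)$ count the loops formed by drawing $\rho$ above the line and $\tau$ below it. The meander matrix $(\nu^{l(\rho,\tau)})$ is singular exactly when $\nu=2\cos(\pi q''/q)$ for integers $1\le q''<q\le N+1$.

For the dimension alone, the proof in [CHW] needs neither result. Below, Step 2 takes the place of [FK2], and Step 3 takes the place of the contour deformations in [FK3]. We extend all maps complex-linearly. For irrational $\kappa$, call $F$ *pure at $i$* if all $B_m$ in (3) vanish.

### Step 1. The limits commute and are continuous in $\kappa$

In (6), the matrix $\Pi=(K_0-p)/\delta$ is a projection. By variation of constants, $W=t^{-p}U$ satisfies, for a small fixed $t_0>0$,
$$W(t)=(t/t_0)^{\delta\Pi}\,W(t_0)-\int_t^{t_0}(t/u)^{\delta\Pi}\,\frac{K(u)-K_0}{u}\,W(u)\,du .$$
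Here $\lambda^{\delta\Pi}=1-\Pi+\lambda^\delta\Pi$ is bounded for $0\le\lambda\le1$. So this Volterra equation has a bounded kernel. Picard iteration gives
$$W(t)=Z(t)\,W(t_0),\qquad \ell_iF=W(0)_\emptyset,\tag{12}$$
where $Z$ is continuous in $(t,z,\kappa)$ up to $t=0$ and holomorphic in $z$. Consequently, if $F$ and its $x$-derivatives are jointly continuous in $(x,\kappa)$, the same holds for $\ell_iF$.

Now take a disjoint pair $\{j,j+1\}$, with distance $t'$ and its own midpoint coordinate. The matrix $K$ is holomorphic at $t'=0$, and conjugation by $s_{j,j+1}$ changes $t'$ to $-t'$. Its off-diagonal blocks with respect to $s_{j,j+1}$ are therefore odd in $t'$. So $K$ stays holomorphic when we multiply the $s_{j,j+1}$-antisymmetric part of $U$ by $t'$.

After this change, $Z$ is holomorphic at $t'=0$. Also $t'^{-p}W(t_0)$ converges as $t'\to0$, by the proof of Proposition 3 for the second pair. Hence $(tt')^{-p}F$ has a joint limit as $t,t'\to0$. The two limits thus commute, and $L_\rho$ is independent of their order.

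If $F$ is pure at $j$, then by Lemma 1, $W(t_0)$ is $t'^p$ times a function meromorphic at $t'=0$. By (12) so is $\ell_iF$. Thus $\ell_iF$ is again pure at that pair.

### Step 2. The map $v$ is injective

By Step 1 and induction on $N$, it suffices to show that $F=0$ whenever all $\ell_iF=0$.

By Theorem A(b), near each real wall $F=t^ag(t,z)$ with $g$ holomorphic. Exchanging $x_i$ and $x_{i+1}$ preserves (1), so $t^a\big(g(t,z)-g(-t,z)\big)$ also solves (1). Its leading coefficient is zero, so it vanishes by (9). Thus $g$ is even in $t$.

It follows that the symmetric extension of
$$G=F\prod_{j<k}(x_k-x_j)^{-a}$$
is analytic across every real wall. Fix $x_2<\dots<x_n$. Then $G$ is analytic in $x_1$ on the whole real line. By Lemma 2 it continues to the upper and lower half-planes, which are simply connected. So $G$ is entire in $x_1$.

Integrating the third Ward identity gives, for small $\varepsilon>0$,
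$$G(x)=\prod_j(1-\varepsilon x_j)^{1-a(n+2)}\;G\Big(\frac{x_1}{1-\varepsilon x_1},\dots,\frac{x_n}{1-\varepsilon x_n}\Big).$$
This identity continues to $x_1\in\mathbb C\setminus[1/\varepsilon,\infty)$. As $x_1\to\infty$, the last factor stays bounded, because $G$ is entire in its first argument. Since $a(n+2)\ge4a>1$, we get $G\to0$. By Liouville's theorem, $G=0$.

### Step 3. If $\kappa$ is irrational and $F$ is pure at $i$, then $\ell_{i\pm1}F=\nu^{-1}\ell_iF$

By reflection it suffices to treat $\ell_{i+1}$. Put $(x_i,x_{i+1},x_{i+2})=(y,\,y+uw,\,y+w)$, and fix $y$ and the other points. Set
$$Q(u,w)=(uw)^{-p}F=\sum_m(w^mA_m)\,u^m.$$

Continue $w$ once around a small circle about $0$. By Proposition 3 and the identity theorem, purity and this expansion persist along the circle. By Lemma 2, $Q$ is holomorphic in $|u|<1$.

By Section 4, each $w^mA_m$ is holomorphic inside the circle, with value $\alpha_m\,\ell_iF$ at the centre. The mean of $Q$ over the circle is therefore $\alpha(u)\,\ell_iF$, where $\ell_iF$ is evaluated at $(\dots,x_{i-1},y,x_{i+3},\dots)$.

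As $u\uparrow1$, Proposition 3 shows that $(1-u)^{-p}Q$ tends to $\ell_{i+1}F$ uniformly on the circle. By Theorem A(c), this limit does not depend on $w$. Hence
$$\ell_{i+1}F=\lim_{u\uparrow1}(1-u)^{-p}\alpha(u)\cdot\ell_iF .$$
By (11), $\alpha(u)=(1-u)^a\,{}_2F_1(2a,1-2a;1-\delta;u)$. Gauss's formula [DLMF, 15.4.23] evaluates the limit as
$$\frac{\Gamma(1-\delta)\Gamma(\delta)}{\Gamma(2a)\Gamma(1-2a)}=\frac{\sin2\pi a}{\sin\pi\delta}=\frac1\nu .$$

### Step 4. The identity $L_\rho\mathcal F_\tau=\nu^{l(\rho,\tau)}$

Let $\kappa$ be irrational. Let $\rho/j$ be the pattern on the remaining points obtained by joining $j$ to $j+1$ below the line. Put $e=1$ if this closes a loop, that is, if $\{j,j+1\}\in\rho$. Otherwise put $e=0$. We claim that if $F$ is pure at $j$, then
$$L_\rho F=\nu^{e-1}L_{\rho/j}\,\ell_jF.\tag{13}$$
For $e=1$ this is the definition. For $e=0$, choose an arc $\{i,i+1\}\in\rho$. If $i=j\pm1$, apply Step 3. Otherwise the two pairs are disjoint, and Step 1 reduces (13) to the same claim for $\ell_iF$. Induction on $N$ proves (13).

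For $N=1$ we have $\mathcal F_\tau=\nu t^p$. For $N\ge2$, the pattern $\tau$ has an arc $\{j,j+1\}$ with $j+1<n$. On its contour substitute $u_1=x_j+t\zeta$, where $t=x_{j+1}-x_j$. This exhibits $\mathcal F_\tau$ as $t^{a+1-4a}=t^p$ times a function holomorphic at $t=0$. So $\mathcal F_\tau$ is pure at $j$.

At $t=0$ the factors containing $x_j$ cancel. The $\zeta$-integral is Pochhammer's beta integral, which equals $\nu/b$ up to a phase. Thus $\ell_j\mathcal F_\tau=\nu\mathcal F_{\tau/j}$ up to a factor $\pm e^{2\pi\mathrm ika}$, $k\in\mathbb Z$, which depends only on the choice of branches. We absorb this factor into $\mathcal F_\tau$.

Since $l(\rho,\tau)=e+l(\rho/j,\tau/j)$, formula (13) and induction give $L_\rho\mathcal F_\tau=\nu^{l(\rho,\tau)}$. By Step 1 this extends to all $\kappa\in(0,8)$. In particular $v(\operatorname{Im}\mathcal F_\tau)=0$, so $\mathcal F_\tau$ is real by Step 2. It therefore agrees, up to a sign, with the real function used in [FK4].

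### Step 5. Conclusion

Steps 2 and 4, together with [DGG], prove item 2. They also prove items 1 and 3 whenever the meander matrix is invertible.

Now let $\kappa$ be arbitrary, and let $\mathbf e_\rho$ be a coordinate vector of $\mathbb R^{\mathrm{Cat}_N}$. For nearby $\kappa'\ne\kappa$, inverting the meander matrix gives a combination $P_\rho(\kappa')$ of the $\mathcal F_\tau(\kappa')$ with $v(P_\rho)=\mathbf e_\rho$. Its coefficients are real and meromorphic in $\kappa'$.

Suppose $P_\rho$ had a pole of order $m\ge1$ at $\kappa$. Its leading coefficient would be a nonzero element of $\mathcal S_N$, by Lemma 2. By Step 1, $v$ would send it to $\lim(\kappa'-\kappa)^m\mathbf e_\rho=0$, contradicting Step 2.

So $P_\rho$ is analytic at $\kappa$, and $v(P_\rho(\kappa))=\mathbf e_\rho$. This proves item 1. Truncating the Laurent series of the coefficients at a positive order does not change the limit $P_\rho(\kappa)$, and gives item 3. ∎
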